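\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hodd}{H^1_{odd}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\erg}{erg}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\step}[1]{\medskip\noindent STEP #1: }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Sharp spectral gaps for the Hodge norm on flat surfaces}
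\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the distance from $1$ of every eigenvalue of the first variation of the Hodge norm along the Teichm\"uller flow, on every stratum, up to factors depending only on the topology. The answer is the spectrum of an explicit quadratic form on the pieces of the thick-thin decomposition. One term of this form gives Frankel's lower bound by the square of the hourglass ratio. The other records homological relations among short curves, and can keep the gap bounded below while the hourglass ratio tends to zero. We also prove the hourglass bound with a constant of the optimal order $1/(g+n)$, and give a criterion for ergodicity that is necessary and sufficient for translation surfaces of genus two.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a closed Riemann surface of genus $g$ with $n$ marked points, where $3g-3+n>0$. Let $q\neq0$ be a quadratic differential on $X$, holomorphic except for possible simple poles at the marked points. Let $(\tilde X,\omega)$ be its orienting double cover, with involution $\iota$, and put $2d=\dim\Hodd(\tilde X;\rr)$. Along the Teichm\"uller geodesic $(X_t,q_t)$ this cohomology group carries a varying Hodge norm $\|\cdot\|_t$. Relative to $\|\alpha\|_0^2$, the quadratic form $\frac12\frac{d}{dt}\|\alpha\|_t^2\big|_{t=0}$ has eigenvalues $\pm\Lambda_1,\dots,\pm\Lambda_d$, and by the work of Forni \cite{Fo},
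$$1=\Lambda_1>\Lambda_2\ge\dots\ge\Lambda_d\ge0 .$$
We set $\Lambda_k=0$ for $k>d$. The number $\Lambda_2$ is the largest value of $|\frac{d}{dt}\log\|\alpha\|_t|$ at $t=0$ for $\alpha$ orthogonal to $\re\omega$ and $\im\omega$, so the gap $1-\Lambda_2$ measures the hyperbolicity of the flow at $(X,q)$.

Frankel \cite{Fr}, building on Trevi\~no \cite{Tr}, bounded this gap below using a thick-thin decomposition. Let $\Sigma$ consist of the zeros of $q$ and the marked points, and give $S=X\setminus\Sigma$ its complete hyperbolic metric $\sigma$. Call a simple closed $\sigma$-geodesic $\gamma$ \emph{short} if $\ell_\sigma(\gamma)\le1/10$, and let $A_\gamma$ be its collar, trimmed as in Section \ref{notation}. These collars and the components of their complement in $X$ are the \emph{pieces} of $(X,q)$. Lengths $\ell$ and areas refer to the $q$-metric unless we say otherwise. The \emph{hourglass ratio} is
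$$H(X,q)=\min\Big\{1,\ \min_U\frac{\ell(\partial U)}{\sqrt{\Area(U)}}\Big\},$$
where $U$ runs over the nonempty unions of pieces having at most half of the total area. (Frankel cuts along flat annuli instead of hyperbolic collars. By the results of Minsky and Rafi collected in \cite[\S5]{Fr}, this changes $H$ by a factor bounded in terms of $g$ and $n$.)

\begin{theorem}[Frankel]\label{frankel}
On the principal stratum, $1-\Lambda_2\ge C_{g,n}H(X,q)^2$ for some $C_{g,n}>0$.
\end{theorem}

Frankel asks in \cite[\S9]{Fr} whether this is sharp up to the constant, and proposes higher hourglass constants to control the exterior powers of $\Hodd$. We show that the bound is not sharp, and we find the true order of $1-\Lambda_k$ for every $k$.

Let $V$ be the space of real functions $u$ on $X$ that are constant on each piece, with the norm of $L^2(X,|q|)$. Its dimension is bounded in terms of $g$ and $n$. Write $u_\gamma$ for the value of $u$ on $A_\gamma$, and $[u]_\beta$ for its jump across a boundary curve $\beta$ of a collar. For each short $\gamma$, put $m_\gamma=1/\ell_\sigma(\gamma)$ and choose an oriented component $\tilde\gamma$ of its preimage in $\tilde X$. Define a quadratic form $E=E_0+E_1$ on $V$ by
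$$E_0(u)=\sum_\beta\ell(\beta)^2\,[u]_\beta^2,\qquad
E_1(u)=\min_{\alpha\in\Hodd(\tilde X;\cc)}\ \sum_\gamma m_\gamma\,\big|\alpha(\tilde\gamma)-u_\gamma\,\omega(\tilde\gamma)\big|^2 ,$$
where $\omega(\tilde\gamma)=\int_{\tilde\gamma}\omega$. The choice of $\tilde\gamma$ does not matter, since $\alpha$ and $\omega$ are odd. The term $E_1$ measures how badly the rescaled periods $u_\gamma\omega(\tilde\gamma)$ violate the homological relations among the short curves.

Let $0=\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $E$, with $\lambda_k=\infty$ for $k>\dim V$. We call
$$h_k(X,q)=\min\{1,\sqrt{\lambda_k}\}$$
the $k$-th \emph{homological hourglass ratio}. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$ with $C$ depending only on $g$ and $n$. Here is the main result.

\begin{theorem}\label{main}
For every $(X,q)$, in any stratum, and every $k\ge1$,
$$1-\Lambda_k(X,q)\ \asymp\ h_k(X,q)^2 .$$
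\end{theorem}

\noindent Remark: Discarding $E_1$ gives Theorem \ref{frankel} on all strata (Lemma \ref{cuts}). If the nonzero homology classes among the $\tilde\gamma-\iota\tilde\gamma$ are linearly independent, then $E_1=0$ and $1-\Lambda_2\asymp H^2$. In general $H$ does not determine the gap. Section \ref{example} gives surfaces in a principal stratum, with independent parameters $L$ large and $\epsilon$ small, for which
$$H^2\asymp\frac1L,\qquad 1-\Lambda_2\asymp\min\Big\{1,\frac{\log(1/\epsilon)}{L}\Big\}.$$
So every order of magnitude between $H^2$ and $1$ occurs.

\medskip
A different argument gives the best dependence on the topology in the hourglass bound. For this we use a version of $H$ that does not refer to a decomposition. The \emph{trunk} of a maximal flat cylinder in $S$ is the set of its points lying more than one circumference from both ends. Let $H_*(X,q)$ be the infimum of $\ell(\partial U)/\sqrt{\Area(U)}$ over all regions $U$ that have at most half of the total area and a piecewise smooth boundary missing every trunk. Lemma \ref{cuts} shows that $H\le C_{g,n}H_*$. Let $\sys(X,q)$ be the infimal length of an essential simple closed curve in the complement of the marked points.

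\begin{theorem}\label{constant}
There is an absolute constant $c>0$ such that every $(X,q)$ of unit area satisfies
$$1-\Lambda_2\ \ge\ \frac{c}{g+n}\,H_*(X,q)^2\ \ge\ \frac{c}{g+n}\,\min\{1,\sys(X,q)\}^2 .$$
For $n=0$ and each $g\ge2$ there is a surface on which all three quantities agree up to absolute factors.
\end{theorem}

Theorem \ref{main} also applies to the vertical foliation. Let $\erg(X,q)$ be the number of ergodic components of area for this foliation.

\begin{theorem}\label{ergodic}
Suppose $(X,q)$ has no vertical saddle connection, and write $h_k(t)=h_k(X_t,q_t)$.
\begin{itemize}
\item[(a)] If $\int_0^\infty h_k(t)^2dt=\infty$, then $\erg(X,q)<k$.
\item[(b)] If $\int_0^\infty h_k(t)^2dt<\infty$ and $\inf_{t\ge0}h_{k+1}(t)>0$, then $\erg(X,q)=k$.
\item[(c)] If $d=2$, as for translation surfaces of genus two, then area is ergodic if and only if $\int_0^\infty h_2(t)^2dt=\infty$.
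\end{itemize}
\end{theorem}

Ergodicity cannot be replaced here by unique ergodicity; see Corollary \ref{nonunique}.

\subsection{Sources of the Ideas}

The reduction to meromorphic $L^2$ functions is due to Forni \cite{Fo}. That such a function is nearly constant on each piece when its imaginary part is small is the idea of \cite{Tr,Fr}, and Proposition \ref{down}, apart from the term $E_1$, reworks Frankel's argument. Lemmas \ref{gradient} and \ref{collar} are versions of known comparisons between flat and hyperbolic metrics \cite{Mi,Ra,EKZ}; we include direct proofs. Modelling small eigenvalues by a finite graph is classical for the Laplacian \cite{Bur}. For plane domains, the bound of $\re f$ by $\im f$ is Friedrichs' inequality, and the duality in Proposition \ref{up} is familiar in that setting \cite{CD}. The relations measured by $E_1$ are akin to the residue conditions of \cite{BCGGM}. Theorem \ref{ergodic}(a) follows the method of \cite{Tr,Sm}, and part (b) is in the spirit of the Masur--Smillie criterion for nonergodicity \cite{MS}.

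\section{The Hodge Norm and Meromorphic Functions}

\subsection{The Double Cover}

If $q$ is a square, we take $\tilde X$ to be two copies of $X$, so that $\Hodd(\tilde X)=H^1(X)$. Functions on $X$ are identified with $\iota$-invariant functions on $\tilde X$, and $\|\cdot\|$ is the norm of $L^2(X,|q|)$.

Let $\cM$ be the space of holomorphic functions $f$ on $S$ with $\|f\|<\infty$. Square integrable holomorphic forms extend over punctures, so $f\mapsto f\omega$ identifies $\cM$ with the space of odd holomorphic $1$-forms on $\tilde X$. In particular $\dim_\cc\cM=d$. At a point where $q$ has order $j$, a pole of $f\in\cM$ has order less than $1+j/2$. So $f$ has poles only at zeros of $q$, and
\begin{equation}\label{degree}
\deg f\le4g-4+n .
\end{equation}

\subsection{The First Variation}

Write $\omega=dx+i\,dy$, so that $\omega_t=e^tdx+ie^{-t}dy$. Harmonic forms minimize the $L^2$ norm in their class. Hence, for $\alpha\in\Hodd(\tilde X;\rr)$,
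\begin{equation}\label{hodge}
\|\alpha\|_t^2=\min\big(e^{-2t}\|a\|^2+e^{2t}\|b\|^2\big),
\end{equation}
the minimum being over the closed odd $L^2$ forms $a\,dx+b\,dy$ in the class $\alpha$. At $t=0$ the minimizer is $\re(f\omega)$ for a unique $f\in\cM$, and Forni's formula \cite[Lemma $2.1'$]{Fo} reads
\begin{equation}\label{forni}
\tfrac12\tfrac{d}{dt}\|\alpha\|_t^2\big|_{t=0}=-\re\int_Xf^2|q|=-\|f\|^2+2\|\im f\|^2 .
\end{equation}

Regard $\cM$ as a real vector space, and let $0=\delta_1^2\le\dots\le\delta_{2d}^2$ be the eigenvalues of $\|\im f\|^2$ relative to $\|f\|^2$. Put $\delta_k=\infty$ for $k>2d$. Multiplication by $i$ shows that $\delta_k^2+\delta_{2d+1-k}^2=1$ for $k\le 2d$. Therefore
\begin{equation}\label{gap}
1-\Lambda_k=\min\{1,2\delta_k^2\}\qquad\text{for all }k\ge1 .
\end{equation}

\section{Notation and preliminary estimates}

\subsection{Collars, Cusps and Cores}\label{notation}

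Except in Section \ref{voronoi}, the letter $C$ denotes positive constants depending only on $g$ and $n$. Since $|\Sigma|\le4g-4+2n$, the topology and the hyperbolic area of $S$ are bounded.

We use the following standard facts \cite[Chapter 4]{Bus}. The standard collars of the short geodesics and the standard cusp neighborhoods are pairwise disjoint. Each has a conformal coordinate $w=s+i\theta$ with $\theta\in\rr/2\pi\zz$. A collar is $\{|s|<M_\gamma\}$, where $M_\gamma\asymp m_\gamma$ and $M_\gamma>10$, and a cusp neighborhood is $\{s>\pi\}$. In both cases the hyperbolic metric is $\varrho(s)|dw|$, where $\varrho\le1$, $|\varrho'/\varrho|\le1$, and $\varrho$ is comparable to the injectivity radius.

We put $A_\gamma=\{|s|\le M_\gamma-1\}$, and call $\{s\ge\pi+1\}$ a \emph{cusp}. The letter $Y$ always denotes a piece that is not a collar. Removing its cusps and its points of $\Sigma$ leaves its \emph{core} $Y^\circ$. The injectivity radius of $S$ is bounded below on the cores, and each core is $C$-bi-Lipschitz to one of finitely many compact surfaces with boundary. Thus the Poincar\'e, Sobolev and trace inequalities hold with uniform constants on cores and on their connected double covers. We put $s_Y=\sqrt{\Area(Y^\circ)}$.

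\subsection{A Gradient Estimate for the Flat Metric}

Write the $q$-length element as $e^\phi$ times the hyperbolic one.

\begin{lemma}\label{gradient}
In the hyperbolic metric, $|\nabla\phi(x)|\le C/\min\{1,\inj(x)\}$ for all $x\in S$.
\end{lemma}

\pf All quantities in this proof are hyperbolic. Flatness of $q$ means that $\Delta\phi=-1$. As $q$ has at most simple poles, $\phi\to-\infty$ at $\Sigma$. So for each regular value $t$, the divergence theorem gives $\int_{\phi=t}|\nabla\phi|=\Area_\sigma\{\phi>t\}\le C$. By the coarea formula, $\int_B|\nabla\phi|^2\le C\operatorname{osc}_B\phi$ for every disk $B$.

On an embedded disk $B=B(y,\rho)$ with $\rho\le1$, the function $\phi$ differs from a harmonic function by a radial function with bounded gradient. The interior gradient estimate therefore gives
$$\rho\,|\nabla\phi(y)|\le C\big(1+\|\nabla\phi\|_{L^2(B)}\big)\le C\big(1+\sqrt{\operatorname{osc}_B\phi}\,\big).$$
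Let $r=\min\{1,\inj(x)\}$, and let $K$ be the maximum of $(r-\dist(x,y))|\nabla\phi(y)|$ over $y\in B(x,r)$. Take a maximizing $y$ and put $2\rho=r-\dist(x,y)$. Then $|\nabla\phi|\le K/\rho$ on $B(y,\rho)$, so the oscillation of $\phi$ there is at most $2K$. Hence $K\le C(1+\sqrt K)$, and so $r|\nabla\phi(x)|\le K\le C$. \qed

In particular $e^\phi\asymp s_Y$ on a neighborhood of $Y^\circ$ of definite hyperbolic width, and each boundary curve of $Y^\circ$ has $q$-length $\asymp s_Y$.

\begin{lemma}\label{collar}
On a collar $A_\gamma$ or a cusp, write $q=Q(w)dw^2$. Then $|Q'/Q|\le C$ and $|Q|\asymp|Q_0|e^{\nu s}$, for a constant $Q_0$ and an integer $\nu$ with $|\nu|\le C$. Moreover:
\begin{itemize}
\item[(a)] A cusp of $Y$ has $\nu<0$ and area $\asymp s_Y^2$.
\item[(b)] If a collar has $\nu=0$, then its part $\{|s|\le M_\gamma-C\}$, if nonempty, lies in the trunk of a flat cylinder homotopic to $\gamma$, of circumference $\asymp|Q_0|^{1/2}$.
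\end{itemize}
\end{lemma}

\pf We have $\frac12\log|Q|=\phi+\log\varrho$, so Lemma \ref{gradient} bounds $Q'/Q$ on the untrimmed annulus. Expand $Q'/Q=\nu+\sum_{j\ne0}c_je^{jw}$. The constant term $\nu$ is a winding number, hence an integer. On a collar, with $M=M_\gamma$, Cauchy's estimates give $|c_j|\le Ce^{-|j|M}$. Integrating, we get
$$Q=Q_0e^{\nu w+\psi(w)},\qquad|\psi(w)|\le Ce^{|s|-M}\quad\text{on }A_\gamma .$$
On a cusp only negative $j$ occur, and $\psi$ is again bounded. There $\nu<0$ because the area is finite, and (a) follows.

For (b) we may assume that $M$ is large. A primitive of $\sqrt Q$ then has the form $a(w+\chi(w))$, where $|a|\asymp|Q_0|^{1/2}$, the function $\chi$ is single valued, and $|\chi|+|\chi'|\le Ce^{|s|-M}$. On the subannulus where this bound is below $1/2$, the flat coordinate $w+\chi(w)$ is an embedding into $\cc/2\pi i\zz$ that moves points by less than $1/2$. This gives (b). \qed

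So the weights in $E_1$ can be read from the flat metric. If $\beta,\beta'$ bound $A_\gamma$, then $m_\gamma\asymp\Area(A_\gamma)/\ell(\beta)^2$ when $\nu=0$, and $m_\gamma\asymp1+|\log(\ell(\beta)/\ell(\beta'))|$ otherwise.

\subsection{Holomorphic functions on annuli}

One lemma covers cylinders, expanding annuli and cusps. A \emph{band} is a subannulus $\{s_1\le s\le s_2\}$ with $1\le s_2-s_1\le2$.

\begin{lemma}\label{annulus}
Let $A=I\times\rr/2\pi\zz$, where $I$ is an interval of length at least $1$, possibly infinite. Let $q=Q(w)dw^2$ on $A$, with $|Q'/Q|\le K$. Let $f$ be holomorphic and $L^2$ on $A$, and let $u_A$ be the $d\theta$-average of $\re f$ over a circle $\{s=\mathrm{const}\}$, which is the same for all such circles. Then
$$\int_A|f-u_A|^2|q|\le C_K\int_A(\im f)^2|q|,$$
where $C_K$ depends only on $K$.
\end{lemma}

\pf Cut $A$ into bands. On each band $|Q|$ is constant up to a factor depending on $K$. So it suffices to treat $Q=1$ on $\{|s|\le b\}$, with $b\ge1/2$. Write $f=a_0+F$ with $F=\sum_{j\neq0}a_je^{jw}$. Then
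$$\int|F|^2=2\pi\sum_{j\ne0}|a_j|^2\frac{\sinh 2jb}{j}\ge2\pi\sinh(2b)\sum_{j\ne0}|a_j|^2,\qquad \int F^2=4\pi b\sum_{j\ne0}a_ja_{-j}.$$
Thus $|\int F^2|\le(\sinh1)^{-1}\int|F|^2$. Since $2(\im F)^2=|F|^2-\re F^2$ and $\sinh1>1$, the integral of $|F|^2$ is at most an absolute multiple of that of $(\im F)^2$. Finally, $f-u_A=F+i\im a_0$ and $\im f=\im F+\im a_0$, and both sums are orthogonal. \qed

\subsection{Step functions and hourglass ratios}

A \emph{step function} takes finitely many values, on regions with piecewise smooth boundaries. Its variation $\Var(G)$ is the integral of the absolute value of its jump with respect to $q$-length.

Let $G$ be a real step function with median $a$. For $t>0$ the sets $\{G>a+t\}$ and $\{G<a-t\}$ have at most half of the area. Suppose that each of these sets $U$ satisfies $\ell(\partial U)\ge\eta\sqrt{\Area(U)}$. Write $|G-a|$ as the integral over $t$ of their indicator functions and apply Minkowski's inequality. This gives the Federer--Fleming inequality \cite{FF}
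\begin{equation}\label{FF}
\eta\,\|G-a\|\le\Var(G).
\end{equation}

\begin{lemma}\label{cuts}
Let $\lambda_2^0$ be the second eigenvalue of $E_0$ on $V$. Then $H^2\asymp\min\{1,\lambda_2^0\}$. Also $H\le CH_*$.
\end{lemma}

\pf If $U$ has at most half of the area, then
\begin{equation}\label{variance}
\|\mathbf 1_U-a\|^2\ge\Area(U)/2\quad\text{for every }a\in\rr .
\end{equation}
If $U$ is also a union of pieces, then $E_0(\mathbf 1_U)\le\ell(\partial U)^2$. So $\min\{1,\lambda_2^0\}\le2H^2$. Conversely, (\ref{FF}) gives $H\|u-a\|\le\Var(u)\le C\sqrt{E_0(u)}$ for $u\in V$ with median $a$. This proves the first claim.

Now let $U$ be as in the definition of $H_*$, and put $G=\mathbf 1_U$. Cut $S$ into cells, namely the cores and bands filling the collars and cusps. For a cell $B$, put $s_B=\sqrt{\Area(B)}$ and let $G_B$ be the mean of $G$ on $B$. By Lemmas \ref{gradient} and \ref{collar}, a cell or a union of two adjacent cells has uniformly bounded geometry after rescaling by $s_B^{-1}$. The $L^1$ Sobolev--Poincar\'e inequality on these sets gives
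$$\sum_B\|G-G_B\|_{L^2(B)}+\sum_{B,B'\text{ adjacent}}s_B|G_B-G_{B'}|\le C\ell(\partial U).$$
Define $u\in V$ to be $G_{Y^\circ}$ on $Y$. On a collar let $u=G_B$, where $B$ is the band at the wider end if $\nu\ne0$, and a middle band if $\nu=0$.

In a cusp, or in a collar with $\nu\neq0$, the scales $s_B$ decay geometrically from the wider end. In a collar with $\nu=0$ they are all comparable, and by Lemma \ref{collar}(b), $G$ is constant outside a bounded number of bands at the ends. In each case, telescoping gives $\sum_Bs_B\big|G_B-u|_B\big|\le C\ell(\partial U)$. Hence $\|G-u\|+\Var(u)\le C\ell(\partial U)$. Applying (\ref{FF}) to $u$ and then (\ref{variance}), we get $\sqrt{\Area(U)}\le C\ell(\partial U)/H$. \qed

\section{Genus 0 example}\label{example}

Before proving Theorem \ref{main} we compute $h_2$ in a simple case where $E_1$ matters. Take flat cylinders $\cC_1$ and $\cC_2$ of height $L$ and of circumferences $1$ and $1+2\epsilon$. Close one end of each by folding it in half, which creates four simple poles. At the other end of $\cC_2$, fold an arc of length $2\epsilon$ about its midpoint, and glue the remaining circle of length $1$ to the free end of $\cC_1$. This creates a fifth pole and a simple zero, at distance $\epsilon$ from each other. The surface lies in the principal stratum for $g=0$, $n=5$.

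\begin{proposition}
For all sufficiently large $L$ and sufficiently small $\epsilon$,
$$H^2\asymp1/L,\qquad h_2^2\asymp\min\{1,\log(1/\epsilon)/L\}.$$
\end{proposition}

\pf We identify the pieces and then evaluate $E$.

\step1 The pieces. Let $\gamma_1,\gamma_2$ be the core curves of the cylinders, and let $\gamma_3$ surround the segment of length $\epsilon$. An embedded annulus of modulus $m$ forces its core curve to have hyperbolic length at most $\pi/m$, so these curves are short. They form a pants decomposition of $S$, so no other curve is short. Let $Y_0$ be the piece adjacent to all three collars $A_i$, and let $Y_i$ be the piece on the other side of $A_i$. Write $m_i,u_i$ for $m_{\gamma_i},u_{\gamma_i}$.

By the argument principle, $\nu=0$ on $A_1$ and $A_2$, and $|\nu|=2$ on $A_3$. By Lemma \ref{collar}(b), $s_{Y_0},s_{Y_1},s_{Y_2}\asymp1$, and $\Area(A_i)\asymp m_i$ for $i=1,2$. The modulus of $\cC_i$ bounds $m_i$ below and the total area bounds it above, so $m_1\asymp m_2\asymp L$. Two points of $\Sigma$ in one piece $Y$ are at distance $\asymp s_Y$, so $s_{Y_3}\asymp\epsilon$. Hence $m_3\asymp\log(1/\epsilon)$ and $\Area(A_3)\asymp1$.

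\step2 The periods. The cover $\tilde X$ has genus two, and all of its cohomology is odd. Choose the $\tilde\gamma_i$ to bound one lift of $Y_0$. They are nonseparating. Suitably oriented, they satisfy the single relation $\tilde\gamma_2=\tilde\gamma_1+\tilde\gamma_3$ and have periods $1$, $1+2\epsilon$ and $2\epsilon$. Minimizing under this one linear constraint gives
$$E_1(u)=R\,\big|u_2-u_1+2\epsilon(u_2-u_3)\big|^2,\qquad R=\Big(\sum_i m_i^{-1}\Big)^{-1}\asymp\min\{L,\log(1/\epsilon)\}.$$
Since $R\epsilon^2\le C$ and $(u_2-u_3)^2\le CE_0(u)$, we get $E(u)\asymp E_0(u)+R(u_1-u_2)^2$.

\step3 The eigenvalues. By Step 1,
$$\|u-u_2\|^2\le CL(u_1-u_2)^2+CE_0(u),\qquad(u_1-u_2)^2\le CE_0(u).$$
So $\lambda_2\ge R/(CL)$ and $\lambda_2^0\ge1/(CL)$. The test function $\mathbf 1_{A_1}$ gives the matching upper bounds. Now apply Lemma \ref{cuts}. \qed

By Theorem \ref{main}, the choice $\epsilon=e^{-L}$ keeps the gap bounded below while $H\to0$.

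\section{Meromorphic Functions and Periods}

We prove Theorem \ref{main} by passing from $\cM$ to $V$ and back.

\begin{proposition}\label{down}
There is a real linear map $\cM\to V$, $f\mapsto u$, such that
$$\|f-u\|^2+E(u)\le C\|\im f\|^2 .$$
\end{proposition}

\pf Put $\delta=\|\im f\|$. Fix a point $x_Y$ in each core, and let $u$ equal $u_Y=\re f(x_Y)$ on $Y$. On a collar $A$, let $u$ be the number $u_A$ of Lemma \ref{annulus}.

\step1 Cores. Apply the interior estimates for the harmonic function $\im f$ on hyperbolic disks of definite radius centered in $Y^\circ$, where $e^\phi\asymp s_Y$. With the Cauchy--Riemann equations they give $|\im f|+|df|_\sigma\le C\delta/s_Y$ on $Y^\circ$. The hyperbolic diameter of $Y^\circ$ is bounded, so
\begin{equation}\label{core}
|f-u_Y|\le C\delta/s_Y\quad\text{on }Y^\circ .
\end{equation}

\step2 Collars and cusps. Let $A$ be a collar or cusp meeting $Y^\circ$ along a curve $\beta$. Lemmas \ref{collar} and \ref{annulus} give
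\begin{equation}\label{thin}
\int_A|f-u_A|^2|q|\le C\delta^2 .
\end{equation}
As $u_A$ is an average of $\re f$ over $\beta$, (\ref{core}) gives $|u_A-u_Y|\le C\delta/s_Y$. Since $\ell(\beta)\asymp s_Y$, it follows that $E_0(u)\le C\delta^2$. The core and the cusps of $Y$ have area $\asymp s_Y^2$, so these estimates also give $\|f-u\|^2\le C\delta^2$.

\step3 Periods. Take $\alpha=[f\omega]$ in the definition of $E_1$. The form $(f-u_\gamma)\omega$ is closed, so its period on $\tilde\gamma$ can be computed over any circle $\{s=\mathrm{const}\}$ of $A_\gamma$. The lift covers this circle at most twice. Therefore, for $|s|\le M_\gamma-1$,
$$|\alpha(\tilde\gamma)-u_\gamma\omega(\tilde\gamma)|^2\le8\pi\int_0^{2\pi}|f-u_\gamma|^2\,|Q|\,d\theta .$$
Integrating in $s$ and using (\ref{thin}) gives $m_\gamma|\alpha(\tilde\gamma)-u_\gamma\omega(\tilde\gamma)|^2\le C\delta^2$. So $E_1(u)\le C\delta^2$. \qed

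The next proposition says that jumps and periods are the only obstructions to approximating $u$ by a meromorphic function.

\begin{proposition}\label{up}
Every $u\in V$ satisfies $\dist(u,\cM)^2\le CE(u)$ in $L^2(X,|q|)$.
\end{proposition}

\pf We argue by duality.

\step1 By the Hodge decomposition, the orthogonal complement of the holomorphic forms among the $L^2$ forms of type $(1,0)$ on $\tilde X$ is the closure of $\{\partial\bar v:v\in C^\infty(\tilde X;\cc)\}$. Stokes' theorem gives $\|\partial\bar v\|_{L^2}^2=\frac12\|dv\|_{L^2}^2$. The projection of the odd form $u\omega$ to the holomorphic forms is odd. Hence, for any $u\in L^2(X,|q|)$,
\begin{equation}\label{dual}
\dist(u,\cM)\le C_0\sup\Big\{\Big|\int_{\tilde X}u\,\omega\wedge dv\Big|:\ \|dv\|_{L^2(\tilde X)}\le1\Big\},
\end{equation}
with $C_0$ absolute. Fix $u\in V$ and such a function $v$.

\step2 Let $\tilde Y$ run over the components of the preimages of the pieces $Y$. Orient each boundary curve $\tilde\beta$ of $\tilde Y$ as part of $\partial\tilde Y$, and let $A$ be the collar on the other side of its image $\beta$. Stokes' theorem on every lifted piece gives
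$$\int_{\tilde X}u\,\omega\wedge dv=\sum_{\tilde Y}\sum_{\tilde\beta\subset\partial\tilde Y}(u_A-u_Y)\int_{\tilde\beta}v\,\omega .$$
Let $v_{\tilde Y}$ be the hyperbolic mean of $v$ over the lifted core in $\tilde Y$, which is connected. The Dirichlet integral is conformally invariant, so the Poincar\'e and trace inequalities give
\begin{equation}\label{trace}
\int_{\tilde\beta}|v-v_{\tilde Y}|\,|d\theta|\le C .
\end{equation}
Along $\tilde\beta$ we have $|\omega|\asymp\ell(\beta)|d\theta|$. So replacing $v$ by $v_{\tilde Y}$ changes the double sum by at most $C\sum_\beta\ell(\beta)|[u]_\beta|\le C\sqrt{E_0(u)}$.

\step3 It remains to bound
$$J=\sum_{\tilde Y}v_{\tilde Y}\sum_{\tilde\beta\subset\partial\tilde Y}(u_A-u_Y)\,\omega(\tilde\beta).$$
Let $\alpha$ attain the minimum in $E_1(u)$. Both $\omega$ and $\alpha$ vanish on the cycle $\partial\tilde Y$, so in the inner sum we may replace $u_Y\omega(\tilde\beta)$ by $\alpha(\tilde\beta)$. Now group the terms by the components $\tilde A$ of the preimages of the collars. If $\tilde A$ has core curve $\tilde\gamma$ and neighbors $\tilde Y^\pm$, labelled according to the orientation of $\tilde\gamma$, we obtain
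$$J=\sum_{\tilde A}\big(v_{\tilde Y^+}-v_{\tilde Y^-}\big)\big(u_\gamma\omega(\tilde\gamma)-\alpha(\tilde\gamma)\big).$$
By the Cauchy--Schwarz inequality, the $d\theta$-averages of $v$ over the two ends of $\tilde A$ differ by at most $C\sqrt{M_\gamma}$. With (\ref{trace}) this gives $|v_{\tilde Y^+}-v_{\tilde Y^-}|\le C\sqrt{m_\gamma}$. Thus $|J|\le C\sqrt{E_1(u)}$, and (\ref{dual}) finishes the proof. \qed

\noindent Proof of Theorem \ref{main}: Let $C\ge1$ serve in both propositions. We use the min-max principle twice.

Suppose $\delta_k^2\le1/(4C)$. On the span of the first $k$ eigenvectors in $\cM$, the map of Proposition \ref{down} satisfies $\|f-u\|\le\|f\|/2$. So it is injective there, and $E(u)\le C\delta_k^2\|f\|^2\le4C\delta_k^2\|u\|^2$. Hence $\lambda_k\le4C\delta_k^2$.

Suppose $\lambda_k\le1/(4C)$. For $u$ in the span of the first $k$ eigenvectors in $V$, let $f$ be its orthogonal projection to $\cM$. By Proposition \ref{up}, $\|f\|\ge\|u\|/2$. Since $u$ is real, $\|\im f\|^2\le\|f-u\|^2\le4C\lambda_k\|f\|^2$. Hence $\delta_k^2\le4C\lambda_k$.

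Together these give $\min\{1,\delta_k^2\}\asymp\min\{1,\lambda_k\}$, and the theorem follows from (\ref{gap}). \qed

\section{Meromorphic Functions and Voronoi Cells}\label{voronoi}

In this section all constants $C$ are absolute. In place of the thick-thin decomposition we use a decomposition adapted to the function being estimated.

\begin{proposition}\label{BV}
Let $f\in\cM$ be nonconstant, and put $\delta=\|\im f\|$. There is a real step function $G$, constant on every trunk, with
$$\|f-G\|\le C\delta,\qquad\Var(G)\le C\sqrt{g+n}\;\delta .$$
\end{proposition}

\pf Give $Z=X\setminus f^{-1}(\infty)$ the complete flat cone metric $|df|$. In Steps 1--3, distances, balls, the length element $dl$ and the area element $dA$ refer to this metric.

Let $P\subset Z$ consist of the critical points of $f$ in $Z$ and the poles of $q$. It is nonempty: if there are no such critical points, then $f$ has degree one, so $X$ is a sphere and $q$ has poles. By the Riemann--Hurwitz formula and (\ref{degree}), the sum $\Theta$ of the cone angles at $P$ satisfies
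$$\Theta\le2\pi\big(n+2(2g-2+2\deg f)\big)\le C(g+n).$$
Put $r(x)=\dist(x,P)$ and write $|q|=\rho^2dA$. For $x\notin P$, the map $f$ sends $B(x,r(x))$ isometrically onto a Euclidean disk. On this ball $\rho^2=|q/df^2|$ is the modulus of a holomorphic function, so $\log\rho$ is subharmonic.

\step1 If $\mu$ is a measure on $Z\setminus P$ with $\mu(B(y,r(y)/2))\le16\pi$ for all $y$, then
\begin{equation}\label{carleson}
\int r^4\rho^2\,d\mu\le C\delta^2 .
\end{equation}

To see this, let $z$ be uniformly distributed in any Euclidean disk of radius $\epsilon$. Then $\im z/\epsilon$ has density at most $2/\pi$, so the mean of $\log|\im z|$ is at least $\log\epsilon-4/\pi$. Hence the mean of $\log(\rho^2(\im f)^2)$ over $B(x,r(x)/3)$ is at least $\log(\rho(x)^2r(x)^2)-C$. Jensen's inequality gives
$$r(x)^4\rho(x)^2\le C\int_{B(x,r(x)/3)}(\im f)^2|q| .$$
If $y\in B(x,r(x)/3)$, then $x\in B(y,r(y)/2)$, because $r$ is $1$-Lipschitz. Integrating against $\mu$ and applying Fubini's theorem proves (\ref{carleson}).

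\step2 We replace $f$ by its value at the nearest point of $P$.

Let $\Gamma$ be the preimage under $f$ of the perpendicular bisectors of all pairs of distinct points of $f(P)$. It is a finite graph with straight edges, some of them unbounded. If $p\in P$ is nearest to $x$, then $|f(x)-f(p)|=r(x)$. So for $x\notin\Gamma$ all nearest points have the same image, which we call $G_0(x)$. This function is locally constant off $\Gamma$, so it is a complex step function. The measure $r^{-2}dA$ gives mass at most $\pi$ to each ball $B(y,r(y)/2)$. By Step 1,
$$\|f-G_0\|^2=\int r^2\rho^2\,dA\le C\delta^2 .$$

\step3 We show that $\Var(G_0)\le C\sqrt\Theta\,\delta$.

Let $\mu=|[G_0]|\,r^{-2}dl$ on the edges across which $G_0$ jumps, where $[G_0]$ is the jump. Suppose that $G_0$ jumps from $z$ to $z'$ across an edge. Each point $x$ of the edge is joined to $P$ by two shortest segments, which start over $z$ and over $z'$. The edge maps into the bisector of $z$ and $z'$, so its element $dl$ subtends the angle $\frac12|z-z'|r^{-2}dl$ at each starting point. Thus the $\mu$-measure of a set is the angular measure of the initial directions of those segments that end in it.

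A segment issuing from $P$ stops being a shortest path to $P$ once it passes a point having a second shortest path. So each initial direction occurs at most once, and the segments have disjoint interiors. In particular $\mu(Z)\le\Theta$.

Now consider the segments ending in $B(y,r(y)/2)$. They have length at least $r(y)/2$. Their final parts of length $r(y)/4$ lie in $B(y,r(y))$, which has area $\pi r(y)^2$. In polar coordinates about $P$, these final parts cover an area of at least $(r(y)/4)^2\mu(B(y,r(y)/2))$. So $\mu$ satisfies the hypothesis of Step 1, and
$$\Var(G_0)=\int|[G_0]|\,\rho\,dl=\int r^2\rho\,d\mu\le\sqrt\Theta\,\Big(\int r^4\rho^2d\mu\Big)^{1/2}\le C\sqrt\Theta\,\delta .$$

\step4 We return to the $q$-metric and correct $G_1=\re G_0$ on the trunks.

Cylinders with nonempty trunk have modulus greater than $2$. They are pairwise disjoint, since if two of them crossed, each circumference would exceed twice the other. Their core curves are essential and pairwise nonhomotopic in $S$, so there are at most $C(g+n)$ of them.

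On each such cylinder $\cC$, Lemma \ref{annulus} with $K=0$ provides a real constant $u_\cC$. Put $\eta_\cC=\|G_1-u_\cC\|_{L^2(\cC)}$. That lemma and Step 2 give $\sum_\cC\eta_\cC^2\le C\delta^2$. If $\cC$ has circumference $\ell$, each component of the complement of its trunk has width $\ell$ and area $\ell^2$. By Fubini and Cauchy--Schwarz, each component contains a closed geodesic along which $|G_1-u_\cC|$ has integral at most $\eta_\cC$. Replace $G_1$ by $u_\cC$ between these two geodesics, for every $\cC$, and call the result $G$. Then $\|f-G\|\le C\delta$, and
$$\Var(G)\le\Var(G_0)+2\sum_\cC\eta_\cC\le C\sqrt{g+n}\;\delta .$$
This proves the proposition. \qed

\noindent Proof of Theorem \ref{constant}: Small disks show that $H_*\le2\sqrt\pi$. So the first inequality is trivial if $d=1$. Otherwise let $f$ be an eigenvector for $\delta_2^2$, orthogonal to the real constants. It is nonconstant, because $\delta_2^2\le1/2$. Take $G$ from Proposition \ref{BV}, with median $a$. By (\ref{FF}),
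$$\|f\|\le\|f-a\|\le\|f-G\|+\frac{\Var(G)}{H_*}\le\frac{C\sqrt{g+n}}{H_*}\,\|\im f\| .$$
With (\ref{gap}), this is the first inequality.

For the second, we show that $H_*\ge\min\{1,\sys\}$. It suffices to consider regions $U$ with $\ell(\partial U)<\sys$. After a small perturbation, $\partial U$ consists of disjoint simple closed curves, each bounding a disk with at most one marked point. A disk with boundary length $\ell$ and total positive curvature $\kappa<2\pi$ has area at most $\ell^2/(4\pi-2\kappa)$ \cite{Hu}, and here $\kappa\le\pi$. Our disks are nested or disjoint, so the complement of their union is connected. Hence their union contains $U$ or $X\setminus U$. In either case $\Area(U)\le\ell(\partial U)^2/2\pi$, as required.

For the last statement, take unit square tori $T_1,\dots,T_g$. For $j<g$, slit $T_j$ along $[\frac14,\frac34]\times\{\frac34\}$, slit $T_{j+1}$ along $[\frac14,\frac34]\times\{\frac14\}$, and glue these slits crosswise. The resulting translation surface has genus $g$, area $g$, and systole between $1/2$ and $1$. So after rescaling to unit area, $\sys^2/g\ge1/(4g^2)$. It remains to show that $1-\Lambda_2\le Cg^{-2}$, which we do before rescaling.

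The curve $\beta_j$ between $T_j$ and $T_{j+1}$ has period zero. So the Poincar\'e and trace inequalities on the slit torus give $|\int_{\beta_j}v\omega|\le C\|dv\|_{L^2(T_j)}$ for smooth $v$. Let $u=j-(g+1)/2$ on $T_j$. Stokes' theorem and (\ref{dual}) give $\dist(u,\cM)^2\le Cg$, while $u$ has mean zero and $\|u\|^2=(g^3-g)/12$. Projecting the span of $1$ and $u$ to $\cM$, as in the proof of Theorem \ref{main}, gives $1-\Lambda_2\le Cg^{-2}$. \qed

\section{Exterior powers and pseudo-Anosov homeomorphisms}

For $k\le d$, the largest logarithmic derivative of the Hodge norm on $\bigwedge^k\Hodd(\tilde X;\rr)$ is $\Lambda_1+\dots+\Lambda_k$. Theorem \ref{main} gives
\begin{equation}\label{exterior}
k-(\Lambda_1+\dots+\Lambda_k)\asymp h_k^2 .
\end{equation}
So $h_k$ is the best possible choice for the higher hourglass constant proposed in \cite[\S9]{Fr}.

\begin{corollary}
Let $(X,q)$, in any stratum, lie on the axis of a pseudo-Anosov homeomorphism of translation length $T$. Let $\zeta_1,\zeta_2,\dots$ be the eigenvalues of a lift acting on $\Hodd(\tilde X;\rr)$, in order of decreasing modulus. Then for $2\le k\le d$,
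$$\log|\zeta_1/\zeta_k|\ge C^{-1}\int_0^Th_k(X_t,q_t)^2\,dt .$$
\end{corollary}

\pf The lift is symplectic and carries one of the norms $\|\cdot\|_0$, $\|\cdot\|_T$ to the other, and $|\zeta_1|=e^T$. Bounding the spectral radius on $\bigwedge^k$ by the operator norm gives
$$k\log|\zeta_k|\le\log|\zeta_1\cdots\zeta_k|\le\int_0^T(\Lambda_1+\dots+\Lambda_k)\,dt .$$
Now apply (\ref{exterior}). \qed

\section{Invariant Functions and Ergodicity}

Assume that $(X,q)$ has no vertical saddle connection. Then the vertical foliation is minimal on each component of $\tilde X$ \cite{MT}. Consider the quadratic forms $N_t(\alpha)=e^{2t}\|\alpha\|_t^2$ on $\Hodd(\tilde X;\rr)$. By (\ref{forni}), the eigenvalues of $\dot N_t$ relative to $N_t$ are the numbers $4\delta_j(t)^2\in[0,4]$. By (\ref{hodge}), $N_t(\alpha)=\min(\|a\|^2+e^{4t}\|b\|^2)$, which is a concave function of $e^{4t}$. Therefore
\begin{equation}\label{concave}
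0\le\dot N_t\le4N_t,\qquad\dot N_{t+s}\le e^{4s}\dot N_t\quad(s\ge0).
\end{equation}

\begin{lemma}\label{classes}
The space $F=\{\alpha:\sup_{t\ge0}N_t(\alpha)<\infty\}$ has dimension $\erg(X,q)$.
\end{lemma}

\pf The real functions $a\in L^2(X,|q|)$ that are constant along vertical leaves form a space of dimension $\erg(X,q)$. They are exactly the functions for which $a\,dx$ is closed on $\tilde X$, since finite sets are removable for closed $L^2$ forms. For such $a$ we have $N_t([a\,dx])\le\|a\|^2$, so $[a\,dx]\in F$.

The map $a\mapsto[a\,dx]$ is injective, by a classical argument going back to Katok. If $a\,dx=dv$, then $v$ is locally an absolutely continuous function of $x$ alone. By minimality it is constant on each component of $\tilde X$, so $a=0$.

The map is also onto $F$. If $\alpha\in F$, the minimizers $a_tdx+b_tdy$ in (\ref{hodge}) have $\|a_t\|$ bounded and $\|b_t\|\to0$. A weak limit is a closed form $a\,dx$ in the class $\alpha$. \qed

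\noindent Proof of Theorem \ref{ergodic}: By Theorem \ref{main} and (\ref{gap}), we may replace $h_k$ by $\min\{1,\delta_k\}$.

(a) Suppose that $F$ contains a subspace $W$ of dimension $k$. Then $\det(N_t|_W)$ is bounded for $t\ge0$. Its logarithmic derivative is the trace of $\dot N_t|_W$ relative to $N_t|_W$, which is at least $4\delta_k(t)^2$ by min-max. So $\int_0^\infty\delta_k(t)^2dt<\infty$.

(b) Part (a) gives $\dim F\le k$, so we must find a $k$-dimensional subspace of $F$. Below, $C$ may also depend on $\inf_t h_{k+1}(t)$.

\step1 Discretization. For integers $j\ge1$ put $D_j=N_{j+1}-N_j$ and $|\alpha|_j=\sqrt{N_j(\alpha)}$. By (\ref{concave}),
$$D_{j+1}\le e^4D_j,\qquad D_j\le e^4N_j,\qquad e^{-4}\dot N_{j+1}\le D_j\le e^8\dot N_t\quad(j-1\le t\le j).$$
Let $\epsilon_j$ be the $k$-th smallest eigenvalue of $D_j$ relative to $N_j$. Since $N_t$ is nondecreasing, the last pair of inequalities and our hypotheses show that $\sum_j\epsilon_j<\infty$. They also show that the $(k+1)$-st eigenvalue is at least some $\eta>0$ independent of $j$.

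Let $W_j$ be the span of the first $k$ eigenvectors, and let $\Pi_j$ be the projection along $W_j$ onto the span of the others. It is an orthogonal projection for both $N_j$ and $N_{j+1}$.

\step2 The spaces $W_j$ move slowly. For $\alpha\in W_j$,
$$\eta\,|\Pi_{j+1}\alpha|_{j+1}^2\le D_{j+1}(\alpha)\le e^4D_j(\alpha)\le e^4\epsilon_j|\alpha|_{j+1}^2 .$$
Since $W_j$ and $W_{j+1}$ have the same dimension, it follows that $\Pi_j-\Pi_{j+1}$ has operator norm at most $C\sqrt{\epsilon_j}$ for $|\cdot|_{j+1}$.

\step3 Flowing backwards. Fix integers $j_0<T$, and take $\alpha\in W_T$ with $|\alpha|_T=1$. Then $|\alpha|_j\le1$ for $j\le T$. Put $y_j=|\Pi_j\alpha|_j$, so that $y_T=0$. For $j<T$,
$$\sqrt{1+\eta}\;y_j\le|\Pi_j\alpha|_{j+1}\le y_{j+1}+C\sqrt{\epsilon_j}.$$
Taking $\ell^2$ norms over $j_0\le j<T$ gives $\sum y_j^2\le C\sum_{j\ge j_0}\epsilon_j$. Hence
$$1-N_{j_0}(\alpha)=\sum_{j=j_0}^{T-1}D_j(\alpha)\le\sum_{j=j_0}^{T-1}(\epsilon_j+e^4y_j^2)\le C\sum_{j\ge j_0}\epsilon_j .$$
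Choose $j_0$, independently of $T$, so that the right side is at most $1/2$. Then $N_t\le2N_{j_0}$ on $W_T$ for all $t\le T$. So any limit of the $W_T$ in the Grassmannian, as $T\to\infty$, lies in $F$.

(c) If $d=2$ then $\Lambda_3=0$, so $h_3\asymp1$ by Theorem \ref{main}. Apply (a) and (b) with $k=2$. \qed

\begin{corollary}\label{nonunique}
There is a translation surface of genus two with $\int_0^\infty h_2(t)^2dt=\infty$ whose vertical foliation is minimal and not uniquely ergodic.
\end{corollary}

\pf Start with a genus two surface whose vertical foliation has no saddle connection and is not uniquely ergodic, such as a suitable pair of slit tori \cite[\S3]{MT}. An ergodic transverse measure has full support and no atoms. Present the surface as zippered rectangles, and replace horizontal lengths by this measure. The new translation surface has topologically the same vertical foliation, and its area is ergodic. Now apply Theorem \ref{ergodic}(c). \qed

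In \cite[\S\S8--9]{Fr}, divergence of hourglass integrals is linked to the number of all ergodic transverse measures. We do not use those statements. Corollary \ref{nonunique} shows that divergence of the integrated spectral gap along a ray does not by itself rule out singular invariant measures.

\section{Further Questions}

We have not tracked the dependence on $g$ and $n$ in Theorem \ref{main}. Theorem \ref{constant} settles this dependence only for the hourglass bound on $1-\Lambda_2$. Does the method of Section \ref{voronoi} extend to the higher eigenvalues, or to the term $E_1$?

For $d>2$, Theorem \ref{ergodic} is not a complete criterion, because of the hypothesis on $h_{k+1}$ in part (b). We expect that some such hypothesis is needed, since the $k$-th and $(k+1)$-st eigenvectors can trade places when both eigenvalues are small. A necessary and sufficient condition in all genera would presumably have to follow the eigenvectors of $E$ along the ray as well as its eigenvalues.

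\end{document}
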